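\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\cH}{\mathcal H}
\newcommand{\cX}{\mathcal X}
\newcommand{\cI}{\mathcal I}
\newcommand{\jt}{\langle t\rangle}

\begin{document}

\title[Sharp scattering for 2D ICQNLS]{Sharp small data scattering for the inhomogeneous cubic-quintic NLS in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the growth rates for which small solutions of the 2D equation
$$iu_t=-\Delta u+K_1(x)|u|^2u+K_2(x)|u|^4u$$
scatter for all complex coefficients with $|\partial^jK_l|\lesssim|x|^{b_l-j}$, $j=0,1,2$. For angularly regular data in $H^1\cap\dot H^{-b_1/2}$ we prove scattering when $0\le b_1\le\frac12$ and $0\le b_2\le2$. With the weight $|x|$ we prove it when $0\le b_1<1$ and $0\le b_2<3$. Both ranges are optimal. Cho and Lee stated scattering for $b_1<\frac13$, $b_2<\frac43$ without a low frequency condition, and asked about $\frac13\le b_1<1$. We show that such a condition is necessary whenever $b_1>0$, and that the exponent $-b_1/2$ cannot be raised.
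\end{abstract}

\maketitle

\section{Introduction}

We study small solutions of the inhomogeneous cubic-quintic nonlinear Schr\"odinger equation (ICQNLS)
\begin{equation}\label{eq}
iu_t=-\Delta u+K_1Q_1(u)+K_2Q_2(u)\quad\text{in }\R^{1+2},\qquad u(0)=\varphi,
\end{equation}
where $Q_l(u)=|u|^{2l}u$. Equations of this type describe condensates and laser beams in nonuniform media; see the references in \cite{CL}. Throughout, $K_l\in C^2(\R^2\setminus\{0\};\mathbb C)$ and, with exponents $b_1,b_2\ge0$,
\begin{equation}\label{K}
|\partial^jK_l|\lesssim|x|^{b_l-j},\qquad j=0,1,2,\quad l=1,2.
\end{equation}
A solution on an interval $I$ is a function $u\in C(I;H^1)$ which satisfies \eqref{eq} as a distribution. If the nonlinear terms are in $L^\infty_{\rm loc}(I;L^2)$, this is equivalent to
\begin{equation}\label{duh}
u=e^{it\Delta}\varphi-i\,\cI\big(K_1Q_1(u)+K_2Q_2(u)\big),\qquad \cI F(t)=\int_0^te^{i(t-t')\Delta}F(t')\,dt'.
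\end{equation}

Growing coefficients have mostly been treated under radial symmetry. For the focusing term $-|x|^b|u|^{p-1}u$ in the plane, Dinh, Majdoub and Saanouni \cite{DMS} proved radial scattering below the ground state when $p>3+2b$. This excludes the cubic term and requires $b<1$ for the quintic one. Cho \cite{Cho} replaced symmetry by angular regularity in three dimensions. The work closest to ours is that of Cho and Lee \cite{CL}. Their Theorem 1.2 asserts small data scattering for \eqref{eq} in $H^{1,1}_\theta=\{f:f,\partial_\theta f\in H^1\}$ when $b_1<\frac13$ and $b_2<\frac43$. They also give a non-scattering result for $b_1\ge1$, and leave $\frac13\le b_1<1$ open.

That theorem has to be corrected before it can be extended. For $b_1>0$ the cubic term is critical in $\dot H^{-b_1/2}$, and standing waves can be arbitrarily small in $H^{1,1}_\theta$ (Theorem \ref{non} below). The gap is in \cite[(4.1)]{CL}, which is deduced from an estimate at frequency $\lambda$ whose constant $\lambda^{-2/r}$ is unbounded as $\lambda\to0$. We therefore use spaces which control low frequencies, as is done for the radial mass-subcritical NLS in \cite{GW,KMMV}. With $\partial_\theta=x_1\partial_2-x_2\partial_1$, put $\|f\|_{\dot H^{s,1}_\theta}^2=\|f\|_{\dot H^s}^2+\|\partial_\theta f\|_{\dot H^s}^2$ and
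$$
\cH_\sigma=\dot H^{-\sigma,1}_\theta\cap\dot H^{1,1}_\theta\quad(0\le\sigma\le\tfrac12),\qquad
\Sigma_\theta=\{f:\ f,\ \nabla f,\ xf\in\dot H^{0,1}_\theta\}.
$$
Then $\Sigma_\theta\subset\cH_\sigma\subset\cH_0=H^{1,1}_\theta$.

Our first statement concerns solutions on finite time intervals.

\begin{prop}\label{loc}
{\bf(1) Uniqueness.} Let $I$ be an interval containing $0$. Then \eqref{eq} has at most one solution in $C(I;H^{1,1}_\theta)$ if $b_l\le l$ for $l=1,2$, and at most one in $C(I;\Sigma_\theta)$ if $b_l\le2l$ for $l=1,2$.

{\bf(2) Small data blowup.} Let $l=1$ and $\frac12<b_1<1$, or $l=2$ and $2<b_2<3$. Let $K_l=i|x|^{b_l}$ and let the other coefficient vanish. For every $\varepsilon>0$ there are $T<\infty$ and a radial solution $u\in C([0,T);\Sigma_\theta)$ with $\|u(0)\|_{\cH_{1/2}}<\varepsilon$ and $\|u(t)\|_{L^2}\to\infty$ as $t\to T$.
\end{prop}

For (2) we adapt the construction of Cazenave, Martel and Zhao \cite{CMZ}, who solve backward in time from an ODE profile. Kita \cite{Kita} extended their result to small data in one dimension. Here the profile sits on a large moving ring, and the growth of $K_l$ makes the datum small.

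We turn to the main result. A solution \emph{scatters} in $\cX$ if $e^{-it\Delta}u(t)$ has limits in $\cX$ as $t\to\pm\infty$. We say that \emph{small data scattering holds in} $\cX$ if every sufficiently small $\varphi\in\cX$ gives a solution $u\in C(\R;\cX)$ which is unique in $C(I;\cX)$ for each interval $I\ni0$, scatters in $\cX$, and obeys $\sup_t\|e^{-it\Delta}u(t)\|_\cX\lesssim\|\varphi\|_\cX$.

\begin{thm}\label{main}
Assume \eqref{K}.

{\bf(1)} Let $0\le b_1\le\frac12$ and $0\le b_2\le2$. Then small data scattering holds in $\cH_\sigma$ for every $\sigma\in[\frac{b_1}2,\frac14]$.

{\bf(2)} Let $0\le b_1<1$ and $0\le b_2<3$. Then small data scattering holds in $\Sigma_\theta$.

In both cases the solution belongs to $(C\cap L^\infty)(\R;H^{1,1}_\theta)$ and scatters in $H^{1,1}_\theta$.
\end{thm}

The difficulty in (1) is to propagate negative regularity up to the endpoints $b_1=\frac12$, $b_2=2$. In place of the norms $L^2_tL^r_\rho L^2_\theta$ of \cite{CL}, we integrate in time before the radius $\rho$, following the one-dimensional estimates of Kenig, Ponce and Vega \cite{KPV}. For $b_1=\frac12$ the decisive bounds are
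$$
\|\rho^{\frac7{12}}e^{it\Delta}f\|_{L^4(d\rho/\rho)L^3_tL^2_\theta}\lesssim\|f\|_{\dot H^{-1/4}},\qquad
\|\rho^{\frac34}e^{it\Delta}f\|_{L^4(d\rho/\rho)L^\infty_tL^2_\theta}\lesssim\|f\|_{\dot H^{1/4}}.
$$
The first is applied to the three factors of the cubic term, and the second to the dual function. Neither loses angular derivatives. The second is a global $L^4$ form of the local $L^2$ maximal estimate of Gigante and Soria \cite{GS}. Part (2) is simpler. It combines the classical Galilean vector field (see \cite{Caz}) with radial Sobolev inequalities.

The remaining hypotheses are also necessary.

\begin{thm}\label{non}
{\bf(1)} Let $0<b_1<1$, $K_1=-|x|^{b_1}$, $K_2=0$ and $0\le\sigma<\frac{b_1}2$. There are radial data, arbitrarily small in $\cH_\sigma$, whose solutions are global and do not scatter in $L^2$.

{\bf(2)} Let $l\in\{1,2\}$, $b_l\ge2l-1$, $K_l=i|x|^{b_l}$, and let the other coefficient vanish. No global solution with $\varphi\ne0$ scatters in $L^2$.
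\end{thm}

Consequently, small data scattering holds for all coefficients satisfying \eqref{K}
\begin{itemize}
\item in $H^{1,1}_\theta$ if and only if $b_1=0$ and $b_2\le2$;
\item in $\cH_\sigma$, $0\le\sigma\le\frac14$, if and only if $b_1\le2\sigma$ and $b_2\le2$;
\item in $\Sigma_\theta$ if and only if $b_1<1$ and $b_2<3$.
\end{itemize}
By Proposition \ref{loc}, it fails in the critical space $\cH_{b_1/2}$ when $\frac12<b_1<1$. This answers the question in \cite{CL}. The examples in Proposition \ref{loc}(2) and Theorem \ref{non}(2) have imaginary coefficients, which are allowed in \cite{CL} as well. We do not know whether the thresholds $b_1=\frac12$ and $b_2=2$ remain sharp for real coefficients.

Section 2 contains the linear estimates. Proposition \ref{loc}, Theorem \ref{main} and Theorem \ref{non} are proved in Sections 3, 4 and 5, respectively.

\medskip\noindent\textbf{Notations.}

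\noindent$\bullet$ $(\rho,\theta)$ are polar coordinates, $\T$ is the unit circle, $\jt=(1+t^2)^{1/2}$, and $\|\cdot\|$ is the $L^2(\R^2)$ norm. Functions of $\rho$ are regarded as radial functions, and $L^p_\rho=L^p(\rho\,d\rho)$.

\noindent$\bullet$ Norms on circles: $|f|_r(\rho)=\|f(\rho\,\cdot)\|_{L^r(\T)}$ and $[f](\rho)=\|f(\rho\,\cdot)\|_{H^1(\T)}$.

\noindent$\bullet$ A \emph{mixed norm} of $h(t,\rho)$ with exponents $p,q$ is one of the form $\|\rho^ah\|_{L^p_\rho L^q_t}$ or $\|\rho^ah\|_{L^q_tL^p_\rho}$. The main example is
$$\|h\|_{Y^s_{p,q}}=\big\|\rho^{1-s-\frac2q}\|h(\cdot,\rho)\|_{L^q_t(\R)}\big\|_{L^p(d\rho/\rho)}.$$

\noindent$\bullet$ Implicit constants may depend on the exponents and on the constants in \eqref{K}.

\section{Preliminary lemmas}

The operator $\partial_\theta$ commutes with radial Fourier multipliers, and its commutators with $\nabla$ and $x$ are rotations of $\nabla$ and $x$. Hence $\|[f]\|\sim\|f\|_{\dot H^{0,1}_\theta}$ and $\|[\nabla f]\|\sim\|f\|_{\dot H^{1,1}_\theta}$. Since $H^1(\T)$ is an algebra contained in $L^\infty(\T)$, and by \eqref{K},
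\begin{equation}\label{alg}
\begin{gathered}
|f|_\infty\lesssim[f],\qquad [fg]\lesssim[f][g],\qquad|\partial_\rho[f]|\lesssim[\nabla f],\\
[K_l]\lesssim\rho^{b_l},\qquad[\nabla K_l]\lesssim\rho^{b_l-1}.
\end{gathered}
\end{equation}
We use the standard Strichartz estimates \cite{Caz} for pairs $(q,r)$ with $\frac1q+\frac1r=\frac12$ and $q>2$.

\begin{lem}\label{sob}
If $U\in H^1$ is radial and $0<\epsilon\le\frac12$, then
$$\rho^\epsilon|U|\lesssim\|U\|^\epsilon\|\nabla U\|^{1-\epsilon},\qquad\rho^2|U|^2\lesssim\|\rho U\|\,\|\nabla U\|.$$
\end{lem}
The first inequality is \cite[Proposition 3]{CO}. The second follows from $|U(\rho)|^2\le2\int_\rho^\infty|UU'|\,dr$. By \eqref{alg}, both apply to $U=[f]$ for $f\in H^{1,1}_\theta$.

\begin{lem}\label{bes}
Let $k\ge0$ be an integer, $\nu=\max(k,1)$, and $\Phi(z)=\sqrt{z^2-k^2}-k\arccos\frac kz-\frac\pi4$. Uniformly in $k$ and $z>0$, the Bessel function satisfies
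$$
J_k(z)=\sqrt{\tfrac2\pi}\,\frac{\cos\Phi(z)}{(z^2-k^2)^{1/4}}1_{\{z>k+\nu^{1/3}\}}+E(z),\qquad|E(z)|\lesssim\frac1{\nu^{1/3}+|z-k|}.
$$
In particular, $\sqrt z\,|J_k(z)|\lesssim\nu^{1/6}$.
\end{lem}
\begin{proof}
The case $k=0$ is classical, so let $k\ge1$. For $z>k+k^{1/3}$, Barcel\'o's expansion (see \cite{BRV} or \cite[Section 1]{GS}) states that $|E|\lesssim k^2(z^2-k^2)^{-7/4}+z^{-1}$. This is $\lesssim k^{1/4}(z-k)^{-7/4}+z^{-1}\lesssim(z-k)^{-1}$. For $|z-k|\le k^{1/3}$ use the uniform bound $|J_k|\lesssim k^{-1/3}$ \cite{Lan}. For $z<k-k^{1/3}$, van der Corput's first derivative test for $J_k(z)=\frac1\pi\int_0^\pi\cos(k\alpha-z\sin\alpha)\,d\alpha$ gives $|J_k(z)|\lesssim(k-z)^{-1}$.
\end{proof}

Call a triple $(p,q,s)$ \emph{admissible} if
$$
2<p<\infty,\qquad2<q\le\infty,\qquad\frac2p+\frac1q\ge\frac12,\qquad\frac14-\frac3{2q}\le s<1-\frac2q.
$$
Call it \emph{strongly admissible} if in addition $\eta:=\frac1p-\frac18-\frac1{4q}>0$. Note that $(4,q,s)$ is strongly admissible as soon as $q>2$ and the condition on $s$ holds. The next lemma is our main linear estimate. Its proof uses Lemma \ref{bes} as in \cite{GS}, and a dyadic decomposition around the turning point $z=k$ as in \cite{Guo}.

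\begin{lem}\label{rev}
We have
\begin{align}
\big\||e^{it\Delta}f|_2\big\|_{Y^s_{p,q}}&\lesssim\|f\|_{\dot H^s}&&\text{if $(p,q,s)$ is strongly admissible},\label{r1}\\
\big\||e^{it\Delta}f|_\infty\big\|_{Y^s_{p,q}}&\lesssim\|f\|_{\dot H^{s,1}_\theta}&&\text{if $(p,q,s)$ is admissible},\label{r2}\\
\|\rho^{\frac12}e^{it\Delta}f\|_{L^4_tL^\infty_x}&\lesssim\|f\|_{\dot H^{0,1}_\theta}.\label{r3}
\end{align}
\end{lem}

\begin{proof}
\emph{Reduction to one mode.} Put $\gamma=\frac12-\frac1q$ and $a=1-s-\frac2q$. Admissibility gives
$$0<\gamma\le\tfrac2p,\qquad0<a\le\tfrac12+\tfrac\gamma2\le\tfrac34,\qquad\eta=\tfrac1p+\tfrac\gamma4-\tfrac14>-\tfrac14.$$
Let $f=f_k(\rho)e^{\pm ik\theta}$. By the Hankel transform, $f_k=\int_0^\infty J_k(\rho\sqrt\tau)\tau^{\frac{1-s}2}g(\tau)\frac{d\tau}\tau$ with $\|g\|_{L^2(d\tau/\tau)}=c\|f\|_{\dot H^s}$. Thus $\rho^a|e^{it\Delta}f|=|T_mg|$, where $m(z)=z^aJ_k(z)$ and
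$$T_mg(t,\rho)=\int_0^\infty e^{-it\tau}m(\rho\sqrt\tau)\,\tau^{\frac1q}g(\tau)\frac{d\tau}\tau.$$
Write $\|T_m\|_*$ for the norm from $L^2(d\tau/\tau)$ to $L^p(d\rho/\rho;L^q_t)$. It suffices to prove
\begin{equation}\label{goal}
\|T_{z^aJ_k}\|_*\lesssim1\ \text{ if }\eta>0,\qquad\|T_{z^aJ_k}\|_*\lesssim\nu^{1/6}\ \text{ in all cases}.
\end{equation}
Indeed, \eqref{r1} then follows from Parseval's identity and Minkowski's inequality, since $p,q\ge2$. For \eqref{r2} we add the modes in absolute value and use Cauchy--Schwarz with $\sum_k\nu^{\frac13-2}<\infty$.

\emph{The remainder.} The Hausdorff--Young inequality gives $\|T_mg(\cdot,\rho)\|_{L^q_t}\lesssim\|m(\rho\sqrt\tau)g\|_{L^{q'}(d\tau/\tau)}$. By Young's inequality on the multiplicative group,
$$\|T_m\|_*\lesssim\|m\|_{L^r(dz/z)},\qquad\tfrac1r=\gamma+\tfrac1p<1.$$
Take $m=z^aE$. The regions $z<\nu/2$ and $z>2\nu$ contribute $O(\nu^{a-1})$, and the rest contributes $O(\nu^{a-\frac13-\frac2{3r}})$. Since $a-\frac13-\frac2{3r}\le-\frac23\eta$, this part obeys \eqref{goal}.

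\emph{The oscillating part.} Let $d(z)=1-k^2/z^2$, so that $\Phi'=\sqrt d$. For dyadic $\delta\le1$ let
$$I_\delta=\{z>k+\nu^{1/3}:\ \delta/2<d(z)\le\delta\}.$$
This interval is empty unless $\delta\gtrsim\nu^{-2/3}$. If $\delta\le\frac12$, it lies in $(k,k(1-\delta)^{-1/2}]$. Up to a constant factor, $z^a(J_k-E)$ is the sum over $\delta$ and both signs of
$$m_\delta=\delta^{-\frac14}z^{\frac\gamma2}A(z)e^{\pm i\Phi(z)},\qquad A=1_{I_\delta}\,z^{a-\frac12-\frac\gamma2}(d/\delta)^{-\frac14}.$$
Here $0\le A\le2$ and $A$ is nonincreasing on $I_\delta$. We shall show that
\begin{equation}\label{piece}
\|T_{m_\delta}\|_*\lesssim\delta^\eta.
\end{equation}
Summing over $\nu^{-2/3}\lesssim\delta\le1$ then gives \eqref{goal}.

We may restrict $\tau$ to a compact subinterval of $(0,\infty)$, as no bound will depend on it. For fixed $\rho,\rho'$, the kernel of $T_{m_\delta}T_{m_\delta}^*$ is the Fourier multiplier in $t$ with symbol
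$$c\,\delta^{-\frac12}(\rho\rho')^{\frac\gamma2}\,\tau^{-\frac{3\gamma}2}B(\tau)e^{\pm i\Psi(\tau)},$$
where
$$B(\tau)=A(\rho\sqrt\tau)A(\rho'\sqrt\tau),\qquad\Psi(\tau)=\Phi(\rho\sqrt\tau)-\Phi(\rho'\sqrt\tau)=\int_{\rho'}^\rho\sqrt{\tau-k^2/r^2}\,dr.$$
The function $B$ is bounded, is supported on an interval, and is monotone there. For $\tau$ in this interval and $r$ between $\rho'$ and $\rho$ we have $r\sqrt\tau\in I_\delta$, so $\tau-k^2/r^2\sim\delta\tau$. With $D=|\rho-\rho'|>0$ it follows that
$$|\Psi'|\sim D(\delta\tau)^{-\frac12},\qquad|\Psi''|\sim D(\delta\tau)^{-\frac32}.$$
We claim that for all real $t$ and $y$
\begin{equation}\label{osc}
\Big|\int e^{-it\tau\pm i\Psi(\tau)}B(\tau)\tau^{-\frac34+iy}d\tau\Big|\lesssim(1+|y|)\,\delta^{\frac34}D^{-\frac12}.
\end{equation}
Split the integral into blocks $N^2\le\tau\le4N^2$, $N\in2^{\mathbb Z}$. On a block the amplitude has supremum and total variation $O((1+|y|)N^{-3/2})$. So the second derivative test bounds each block by the right side of \eqref{osc}. If $\delta\le\frac12$, only $O(1)$ blocks occur. If $\delta=1$, then $|t\mp\Psi'|\gtrsim D/N$ on all but $O(1)$ blocks. There the trivial bound and the first derivative test give $(1+|y|)\min(N^{1/2},N^{-1/2}D^{-1})$, whose sum over $N$ is $O((1+|y|)D^{-1/2})$. This proves \eqref{osc}.

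The multipliers $\tau^{-3\zeta/4}Be^{\pm i\Psi}$ are uniformly bounded on $L^2_t$ for $\operatorname{Re}\zeta=0$, and \eqref{osc} bounds them from $L^1_t$ to $L^\infty_t$ for $\operatorname{Re}\zeta=1$. Apply Stein's interpolation theorem at $\zeta=2\gamma$ and put $\ell=\log(\rho/\rho')$. The $L^{q'}_t\to L^q_t$ norm of the kernel is then at most a constant times
$$\delta^{-\frac12+\frac{3\gamma}2}(\rho\rho')^{\frac\gamma2}D^{-\gamma}=\delta^{-\frac12+\frac{3\gamma}2}|2\sinh(\ell/2)|^{-\gamma}.$$
For $\delta\le\frac12$ the kernel vanishes unless $|\ell|\lesssim\delta$. As $0<\gamma\le\frac2p$, for every $\delta\le1$ its norm is therefore
$$\lesssim\delta^{-\frac12+\frac\gamma2+\frac2p}|\ell|^{-\frac2p}=\delta^{2\eta}|\ell|^{-\frac2p}.$$
The Hardy--Littlewood--Sobolev inequality in the variable $\log\rho$ yields \eqref{piece}.

\emph{Proof of \eqref{r3}.} In terms of $\rho^{1/2}f_k\in L^2(d\rho)$, the propagator is a unitary group whose kernel has modulus
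$$(2|t|)^{-1}(\rho\rho')^{\frac12}\big|J_k\big(\tfrac{\rho\rho'}{2|t|}\big)\big|\lesssim\nu^{\frac16}|t|^{-\frac12}.$$
The usual $TT^*$ argument gives the $L^4_tL^\infty_\rho$ bound on this mode with constant $O(\nu^{1/12})$. Now add the modes as for \eqref{r2}.
\end{proof}

To pass from free waves to solutions we use functions of bounded quadratic variation, following \cite{KT,HHK}. Let $V(\cX)$ be the Banach space of those $u$ for which $f(t)=e^{-it\Delta}u(t)$ is continuous in $\cX$ and
$$\|u\|_{V(\cX)}=\sup_t\|f(t)\|_\cX+\sup_{t_0<\dots<t_n}\Big(\sum_j\|f(t_j)-f(t_{j-1})\|_\cX^2\Big)^{\frac12}<\infty.$$
Finite variation forces $f(t)$ to converge as $t\to\pm\infty$, so every element of $V(\cX)$ scatters. We include the proof of the form of the transfer principle that we need.

\begin{lem}\label{tr}
Let $Y$ be a mixed norm with exponents $p,q\in[2,\infty]$, and let $|s|<1$.

{\bf(1)} Let $p,q>2$, and let $|\cdot|_*$ be $[\,\cdot\,]$ or $|\cdot|_\infty$. If $\||e^{it\Delta}f|_*\|_Y\lesssim\|f\|_{\dot H^{s,1}_\theta}$ for all $f$, then $\||u|_*\|_Y\lesssim\|u\|_{V(\dot H^{s,1}_\theta)}$.

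{\bf(2)} Suppose that $\||e^{it\Delta}f|_2\|_Y\lesssim\|f\|_{\dot H^s}$ for all $f$, and that $\iint[F]\,h\,\rho\,d\rho\,dt\le M\|h\|_Y$ for all $h\ge0$. Then $\|\cI F\|_{V(\dot H^{-s,1}_\theta)}\lesssim M$.
\end{lem}
\begin{proof}
(1) Let $u$ have norm $1$. Approximate $f=e^{-it\Delta}u$ by a step function $f_n$, starting at $t=-\infty$ and beginning a new step whenever $f$ has moved by $2^{-n}$. There are at most $4^n+1$ steps. Hence $f_{n+1}-f_n$ has $O(4^n)$ steps, each of norm $O(2^{-n})$. Fix a finite $r$ with $2<r\le\min(p,q)$. For disjoint time intervals $I_j$, Minkowski's inequality gives $\|\sum1_{I_j}h_j\|_Y^r\le\sum\|h_j\|_Y^r$. Therefore $\||e^{it\Delta}(f_{n+1}-f_n)|_*\|_Y\lesssim2^{-n}4^{n/r}$, which is summable over $n\ge0$. Since $f_n\to f$ uniformly, (1) follows.

(2) We have $\|[F]\|_{Y'}\le M$, where the dual mixed norm $Y'$ has exponents in $[1,2]$. Pairing $F$ and $\partial_\theta F$ with free waves gives, for every interval $I$,
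$$\Big\|\int_Ie^{-it\Delta}F\,dt\Big\|_{\dot H^{-s,1}_\theta}\lesssim\|1_I[F]\|_{Y'}.$$
Minkowski's inequality gives $\sum_j\|1_{I_j}[F]\|_{Y'}^2\le M^2$ for disjoint $I_j$, and dominated convergence gives continuity.
\end{proof}

\section{Uniqueness and blowup}

\subsection{Uniqueness}
Let $u,v$ be solutions as in Proposition \ref{loc}(1). Their nonlinear terms differ by at most $CP|u-v|$, where $P=\sum_l\rho^{b_l}(|u|+|v|)^{2l}$. Locally uniformly in time, $P$ is bounded on $\{\rho\ge1\}$ by Lemma \ref{sob}, and bounded in $L^2(\rho\le1)$ by Sobolev embedding. For the same reasons the nonlinear terms lie in $L^\infty_{\rm loc}L^2$, so \eqref{duh} holds. Consider an interval of length $T$ containing a time at which $u=v$. There the Strichartz estimates give
$$\|u-v\|_{L^\infty_tL^2_x\cap L^4_{t,x}}\lesssim T\|u-v\|_{L^\infty_tL^2_x}+T^{\frac12}\|u-v\|_{L^4_{t,x}}.$$
So $u=v$ on it if $T$ is small, and hence on $I$.

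\subsection{Small data blowup}
Write $b=b_l$ and $Q=Q_l$, so that $\frac{3l}2-1<b<2l-1$. The equation is $v_t=i\Delta v+\rho^bQ(v)$. By direct computation, the pseudo-conformal transform
\begin{equation}\label{pc}
v(t,x)=t^{-1}e^{\frac{i|x|^2}{4t}}\,\overline w(1/t,x/t),\qquad\tfrac12\le t<1,
\end{equation}
is a solution provided that $w$ solves the dissipative equation
\begin{equation}\label{dis}
w_\tau=i\Delta w-\kappa Q(w),\qquad\kappa=\tau^{2l-2-b}\rho^b,\qquad1<\tau\le2.
\end{equation}
Let $\Sigma_{\rm rad}$ be the radial subspace of $\Sigma_\theta$. By Lemma \ref{sob}, $|g|\lesssim\min(\rho^{-1/8},\rho^{-1})$ on its unit ball. Thus $\rho^b|g|^{2l}\in L^\infty$ and $\rho^{b-1}|g|^{2l+1}\in L^2$, and the polynomial map $g\mapsto\rho^bQ(g)$ is Lipschitz on bounded sets of $\Sigma_{\rm rad}$. Hence \eqref{dis} is locally solvable in $\Sigma_{\rm rad}$, and solutions continue as long as their norm stays bounded.

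Let $L$ be large, and put
$$y=\rho-L,\qquad S=\tau-1,\qquad\mu=L^{\frac12-\frac b{2l}}.$$
All constants below are independent of $L$. If $g$ is radial and $\|g\|_{H^1}+\|yg\|\le1$, then
\begin{equation}\label{ring}
|g|\lesssim(L\rho)^{-\frac18}\ \text{ for }\rho\le1,\qquad\|\rho^{-\frac12}g\|\lesssim L^{-\frac12}.
\end{equation}
Indeed, cut $g$ off smoothly between $\rho=L/4$ and $\rho=L/2$. The inner part $\tilde g$ has $\|\tilde g\|\lesssim L^{-1}$ and $\|\nabla\tilde g\|\lesssim1$. Now use Lemma \ref{sob} and the inequality $\|\rho^{-1/2}\tilde g\|^2\le2\|\tilde g\|\|\nabla\tilde g\|$, which comes from $\operatorname{div}(x/\rho)=1/\rho$.

\subsubsection{The profile}
Fix $\chi\in C_0^\infty(-1,1)$ with $0\le\chi\le1=\chi(0)$, and set
$$W=\rho^{-\frac b{2l}}\chi(y)\,G^{-\frac1{2l}},\qquad G=y^{16}+2l\,\chi(y)^{2l}\int_1^\tau t^{2l-2-b}\,dt.$$
Then $W_\tau=-\kappa Q(W)$. For $|y|\le1$ and $j\le3$ we have $G\sim S+y^{16}$ and $|\partial_y^jG|\lesssim G^{1-j/16}$. It follows that $\|W(\tau)\|\to\infty$ as $\tau\to1$. With $B=L^{-\frac b{2l}}S^{-\frac1{2l}}1_{\{|y|\le1\}}$ we also get, for $0\le j\le3$,
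\begin{equation}\label{W}
|\nabla^jW|\lesssim S^{-\frac j{16}}B,\qquad\|\nabla^jW\|\lesssim\mu S^{-\frac12-\frac j{16}},\qquad\kappa B^{2l}\lesssim S^{-1}.
\end{equation}

\subsubsection{Uniform estimates}
Let $w=w_n$ solve \eqref{dis} for $\tau\ge\tau_n=1+\frac1n$, with $w(\tau_n)=W(\tau_n)$. The difference $z=w-W$ satisfies
$$z_\tau=i\Delta z-\kappa\big(Q(w)-Q(W)\big)+i\Delta W,\qquad z(\tau_n)=0.$$
The forcing terms are continuous in $\Sigma_{\rm rad}$, which justifies the energy identities below. If $Q'$ denotes the real differential, then for complex numbers $w,w',\xi$
\begin{equation}\label{mon}
\begin{gathered}
\operatorname{Re}\big((Q(w)-Q(w'))\overline{(w-w')}\big)\ge\tfrac12|w|^{2l}|w-w'|^2,\\
\operatorname{Re}\big(\bar\xi\,Q'(w)\xi\big)\ge|w|^{2l}|\xi|^2.
\end{gathered}
\end{equation}
Put $\mathcal D=\int\kappa|w|^{2l}|z|^2dx$. By \eqref{W} and \eqref{mon}, $\frac d{d\tau}\|z\|^2+\mathcal D\le C\mu S^{-5/8}\|z\|$. Integrate this, first directly and then with the decreasing weight $S^{-1/8}$. We obtain
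\begin{equation}\label{z0}
\|z\|\lesssim\mu S^{\frac38},\qquad\int_{\tau_n}^\tau S^{-\frac18}\mathcal D\,d\tau'\lesssim\mu^2.
\end{equation}

Let $M(\tau)=1+\mu^{-1}\sup_{[\tau_n,\tau]}\|\nabla z\|$. Since $|\nabla y|=1$, \eqref{mon} also gives
$$\tfrac d{d\tau}\|yz\|^2\le\|yz\|\,\big(4\|\nabla z\|+2\|\Delta W\|\big),$$
so $\|yz\|\lesssim M\mu$. We have $b>\frac{l+1}4$ and $c:=b-\frac{3l-1}4>0$. Hence \eqref{ring} yields
\begin{equation}\label{orig}
\int_{\rho\le1}\rho^{b-2}|z|^{2l+2}dx\lesssim(M\mu L^{-\frac18})^{2l+2}=\mu^2L^{-c}M^{2l+2}.
\end{equation}

For the gradient write $\nabla(Q(w)-Q(W))=Q'(w)\nabla z+(Q'(w)-Q'(W))\nabla W$. From \eqref{W}, \eqref{mon} and $|\nabla\kappa|=b\kappa/\rho$ we get
\begin{multline*}
\frac12\frac d{d\tau}\|\nabla z\|^2+\int\kappa|w|^{2l}|\nabla z|^2dx\\
\le C\int\kappa\big(S^{-\frac1{16}}+\rho^{-1}\big)\big(|w|^{2l}+B^{2l}\big)|z||\nabla z|\,dx+C\mu S^{-\frac{11}{16}}\|\nabla z\|.
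\end{multline*}
The part containing $B^{2l}$ is $\lesssim S^{-17/16}\|z\|\|\nabla z\|\lesssim\mu S^{-11/16}\|\nabla z\|$. In the part containing $|w|^{2l}$ we use Young's inequality and absorb $\int\kappa|w|^{2l}|\nabla z|^2$ on the left. Since $w=z$ for $\rho\le1$, what remains is bounded by a constant times the sum of $S^{-1/8}\mathcal D$ and the integral in \eqref{orig}. Integrating in $\tau$, we find
$$M^2\le C\big(M+L^{-c}M^{2l+2}\big),\qquad M(\tau_n)=1.$$
For large $L$, continuity gives $M\lesssim1$ uniformly in $n$. So $w_n$ exists on $[\tau_n,2]$, and
\begin{equation}\label{z1}
\|z\|_{H^1}+\|yz\|\lesssim\mu.
\end{equation}

\subsubsection{Passage to the limit and scaling}
For $m>n$, the norm $\|w_m-w_n\|$ is nonincreasing on $[\tau_n,2]$ by \eqref{mon}. At $\tau_n$ it is $O(\mu n^{-3/8})$ by \eqref{z0}. Thus $w_n$ converges in $L^2$, locally uniformly on $(1,2]$, and the limit $w$ solves \eqref{dis} and obeys \eqref{z1}. Its nonlinear term is locally bounded in $\Sigma_{\rm rad}$, so $w\in C((1,2];\Sigma_{\rm rad})$ by Duhamel's formula. Moreover $\|w(\tau)\|\to\infty$ as $\tau\to1$. Hence the function $v$ in \eqref{pc} lies in $C([\frac12,1);\Sigma_{\rm rad})$ and $\|v(t)\|\to\infty$ as $t\to1$.

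Put $g=\overline{w}(2)$, so that $\|g\|_{H^1}+\|yg\|\lesssim\mu$. The same bound holds for $e^{2i\Delta}g$, because $\frac d{dt}\|ye^{it\Delta}g\|\le2\|\nabla g\|$. Now $v(\frac12,x)=2e^{i|x|^2/2}g(2x)$, and the Fourier transform of this function has modulus $C|(e^{2i\Delta}g)(2\xi)|$. With \eqref{ring} we conclude that
$$\|v(\tfrac12)\|_{\dot H^s}\lesssim L^s\mu\qquad\text{for }s=-\tfrac12\text{ and }s=1.$$
Finally, $u(t,x)=L^{-\frac{2+b}{2l}}v(\frac12+L^{-2}t,L^{-1}x)$ solves \eqref{eq} and blows up at $T=L^2/2$. For both values of $s$,
$$\|u(0)\|_{\dot H^s}\lesssim L^{1-\frac{2+b}{2l}}\mu=L^{\frac32-\frac{1+b}l}.$$
This tends to $0$ as $L\to\infty$, because $b>\frac{3l}2-1$. Proposition \ref{loc} is proved.

\section{Small data scattering}

Let $\cX=\cH_\sigma$ in case (1) of Theorem \ref{main}, and $\cX=\Sigma_\theta$ in case (2). Put
$$F_1=K_1u_1\bar u_2u_3,\qquad F_2=K_2u_1\bar u_2u_3\bar u_4u_5.$$
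We shall prove
\begin{equation}\label{multi}
\|\cI F_l\|_{V(\cX)}\lesssim\prod_{j=1}^{2l+1}\|u_j\|_{V(\cX)},\qquad l=1,2.
\end{equation}
This implies the theorem. Indeed, $\|e^{it\Delta}\varphi\|_{V(\cX)}=\|\varphi\|_\cX$. So for small $\varphi$, the right side of \eqref{duh} is a contraction on the ball of radius $2\|\varphi\|_\cX$ in $V(\cX)$. The fixed point scatters because it belongs to $V(\cX)$, and it is unique by Proposition \ref{loc}(1).

We normalize $\|u_j\|_{V(\cX)}=1$ and put $U=\sum_j[u_j]$. By \eqref{K}, $K_l\in L^\infty_{\rm loc}\cap W^{1,3/2}_{\rm loc}(\R^2)$, so the Leibniz rule for $\nabla F_l$ holds across the origin.

\subsection{Contraction on $V(\cH_\sigma)$}
We must bound $\cI F_l$ in $V(\dot H^{-\sigma,1}_\theta)$ and $\cI\nabla F_l$ in $V(\dot H^{0,1}_\theta)$. Put $U'=\sum_j[\nabla u_j]$ and $U_\infty=\sum_j|u_j|_\infty$. Apply Lemma \ref{tr}(1) to \eqref{r2}, and to \eqref{r1} for $f$ and $\partial_\theta f$. For $s\ge-\sigma$ this gives
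\begin{equation}\label{have}
\|U\|_{Y^s_{p,q}}\lesssim1,\qquad\|U'\|_{Y^0_{p,q}}\lesssim1,\qquad\|U_\infty\|_{Y^s_{p,q}}\lesssim1.
\end{equation}
The first two bounds hold for strongly admissible triples, and the last for admissible ones. If $\sum_{i=1}^n\frac1{p_i}=\sum_{i=1}^n\frac1{q_i}=1$, H\"older's inequality reads
\begin{equation}\label{hol}
\iint\rho^\beta\prod_{i=1}^n|h_i|\,\rho\,d\rho\,dt\le\prod_{i=1}^n\|h_i\|_{Y^{s_i}_{p_i,q_i}},\qquad\beta=n-4-\sum_{i=1}^ns_i.
\end{equation}
In each application $h_n$ is the test function of Lemma \ref{tr}(2). Its triple must be strongly admissible, with $s_n=\sigma$ for $F_l$ and $s_n=0$ for $\nabla F_l$. The other factors are bounded by \eqref{have}.

\subsubsection{The cubic term}
By \eqref{alg},
$$[F_1]\lesssim\rho^{b_1}U^3,\qquad[\nabla F_1]\lesssim\rho^{b_1}U'U^2+\rho^{b_1-1}U^3.$$
Take $n=4$ and all $p_i=4$. For $|s|\le\frac14$ define $q(s)$ by
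$$\frac1{q(s)}=\frac14-\frac{b_1}6-\frac{2s}3.$$
Since $0\le b_1\le\frac12$, we have $0\le\frac1{q(s)}\le\frac5{12}$ and
$$\frac14-\frac3{2q(s)}=s-\frac{1-2b_1}8\le s<1-\frac2{q(s)}.$$
So $(4,q(s),s)$ is strongly admissible. Also $\sum\frac1{q(s_i)}=1$ whenever $\sum s_i=-b_1$. We apply \eqref{hol} with the following exponents.
$$
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|c|c}
\text{term}&(s_1,s_2,s_3;s_4)&q_i\\\hline
\rho^{b_1}U^3&(-\sigma,-\frac{b_1}2,-\frac{b_1}2;\ \sigma)&q(s_i)\\
\rho^{b_1}U'U^2&(0,-\frac{b_1}2,-\frac{b_1}2;\ 0)&q(s_i)\\
\rho^{b_1-1}U^3&(\frac{1-b_1}3,\frac{1-b_1}3,\frac{1-b_1}3;\ 0)&4
\end{array}
$$
The last row is allowed because $(4,4,s)$ is strongly admissible for $-\frac18\le s<\frac12$. This proves \eqref{multi} for $l=1$.

\subsubsection{The quintic term inside the unit ball}
We split each of the functions $F_2$ and $\nabla F_2$ into its parts on $\{\rho\le1\}$ and $\{\rho>1\}$. Lemma \ref{sob} gives $U\lesssim\rho^{-1/8}$. Hence, for $\rho\le1$ and $s_4\in\{0,\sigma\}$,
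$$[F_2]+[\nabla F_2]\lesssim\rho^{-1}U^5+U'U^4\lesssim\rho^{-\frac54-s_4}U^3+\rho^{-\frac14-s_4}U'U^2.$$
Use \eqref{hol} with $n=4$ and all $p_i=q_i=4$. The regularities are $(\frac5{12},\frac5{12},\frac5{12};s_4)$ for the first term and $(0,\frac18,\frac18;s_4)$ for the second.

\subsubsection{The quintic term outside the unit ball}
Here $[K_2]+[\nabla K_2]\lesssim\rho^2$, because $b_2\le2$. Put $U'_\infty=\sum_j|\nabla u_j|_\infty$. The Leibniz rule in $\theta$ gives
$$[F_2]\lesssim\rho^2UU_\infty^4,\qquad[\nabla F_2]\lesssim(U+U')\big(\rho^{\frac12}(U_\infty+U'_\infty)\big)^4.$$
The function $U+U'$ is bounded in $L^\infty_tL^2_\rho$. By \eqref{r3} and Lemma \ref{tr}(1), $\rho^{1/2}(U_\infty+U'_\infty)$ is bounded in $L^4_tL^\infty_\rho$. So both expressions are bounded in $L^1_tL^2_\rho$, and Lemma \ref{tr}(2) applies with $Y=L^\infty_tL^2_\rho$ and $s=0$. This handles $\nabla F_2$, and also $F_2$ if $\sigma=0$.

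It remains to treat $F_2$ when $0<\sigma\le\frac14$. Apply \eqref{hol} to $\rho^2UU_\infty^4$ with $n=6$ and
$$s_1=s_6=\sigma,\qquad s_2=\dots=s_5=-\frac\sigma2,\qquad\frac1{p_i}=\frac16+\frac{s_i}3,\qquad\frac1{q_i}=\frac16-\frac{2s_i}3.$$
Since $\sum s_i=0$, the H\"older relations hold and $\beta=2$. Each triple is admissible, with $\frac2{p_i}+\frac1{q_i}=\frac12$, $s_i=\frac14-\frac3{2q_i}$ and $\eta=s_i/2$. In particular the first and last are strongly admissible, as required. This proves Theorem \ref{main}(1).

\subsection{Contraction on $V(\Sigma_\theta)$}
Let
$$\mathbf J=e^{it\Delta}xe^{-it\Delta}=x+2it\nabla=2it\,e^{\frac{i\rho^2}{4t}}\nabla e^{-\frac{i\rho^2}{4t}}.$$
Then $\|u\|_{V(\Sigma_\theta)}\sim\sum_\Gamma\|\Gamma u\|_{V(\dot H^{0,1}_\theta)}$, where $\Gamma$ runs over $1,\nabla,\mathbf J$. Now put $U'=\sum_{j,\Gamma}[\Gamma u_j]$, so that $\|U'(t)\|\lesssim1$. A radial phase factor does not change $[u_j]$. Thus \eqref{alg} and $x=\mathbf J-2it\nabla$ give
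$$\|U\|\lesssim1,\qquad\|\nabla U\|\lesssim\jt^{-1},\qquad\|\rho U\|\lesssim\jt.$$
Fix $q\in(2,\infty)$ with $\frac1q<2l-1-b_l$ for $l=1,2$. Let $\frac1r=\frac12-\frac1q$ and $\epsilon=\frac1{3q}$. By Lemma \ref{sob},
$$U(t,\rho)\lesssim\jt^{-1}\omega(\rho/\jt),\qquad\omega(\rho)=\min(\rho^{-\epsilon},\rho^{-1}).$$
The last formula for $\mathbf J$ and the gauge invariance of $F_l$ give
$$[\Gamma F_l]\lesssim\rho^{b_l}U^{2l}U'+\jt\rho^{b_l-1}U^{2l+1}.$$
We have $\rho^{b_l}\omega^{2l}\in L^q_\rho$ and $\rho^{b_l-1}\omega^{2l+1}\in L^{r'}_\rho$. At the origin this follows from $5\epsilon<\frac2q$, and at infinity from $b_l-2l<-1$. Since $\frac1{r'}=\frac12+\frac1q$, H\"older's inequality and scaling yield
$$\|[\Gamma F_l](t)\|_{L^{r'}_\rho}\lesssim\jt^{b_l-2l+\frac2q}.$$
By the choice of $q$, the right side is in $L^{q'}_t$. The Strichartz estimate allows us to use Lemma \ref{tr}(2) with $Y=L^q_tL^r_\rho$ and $s=0$. This gives \eqref{multi} and completes the proof of Theorem \ref{main}.

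\section{Non-existence of scattering}

\subsection{Small standing waves}
We use the familiar scaling obstruction for mass-subcritical equations. For $0<b_1<1$, the equation $-\Delta\phi+\phi=|x|^{b_1}\phi^3$ has a positive radial solution $\phi\in H^1(\R^2)$ which decays exponentially \cite[Section 2]{DMS}. In particular $\phi\in\dot H^s$ for $-1<s\le1$. For $\lambda>0$ the function
$$u_\lambda(t,x)=e^{i\lambda^2t}\lambda^{1+\frac{b_1}2}\phi(\lambda x)$$
solves \eqref{eq} with $K_1=-|x|^{b_1}$ and $K_2=0$. By Proposition \ref{loc}(1), it is the only solution in $C(\R;H^{1,1}_\theta)$ with its initial value. Since $\|u_\lambda(0)\|_{\dot H^s}=\lambda^{s+b_1/2}\|\phi\|_{\dot H^s}$ and $\sigma<b_1/2$, we have $\|u_\lambda(0)\|_{\cH_\sigma}\to0$ as $\lambda\to0$. For fixed $\lambda$, the function $e^{-it\Delta}u_\lambda(t)$ tends weakly to $0$ in $L^2$ as $|t|\to\infty$, while its norm is a positive constant. So it has no strong limit. This proves Theorem \ref{non}(1).

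\subsection{The long-range case}
Let $u$ be a global solution in the setting of Theorem \ref{non}(2). Differentiate $\int\zeta(x/R)|u|^2dx$, where $\zeta$ is a radially decreasing cutoff with $\zeta(0)=1$, and let $R\to\infty$. The flux term is $O(R^{-1})$ on bounded time intervals, so monotone convergence gives
$$\|u(t)\|^2=\|\varphi\|^2+2\int_0^t\!\!\int\rho^{b_l}|u|^{2l+2}\,dx\,dt',\qquad t\ge0.$$
Suppose that $\varphi\ne0$ and that $e^{-it\Delta}u(t)\to\varphi_+$ in $L^2$ as $t\to\infty$. Then $\|\varphi_+\|\ge\|\varphi\|>0$, and the double integral is bounded in $t$.

We now argue as in \cite{Bar,CL}. In $L^2$ we have $u(t)=(4\pi it)^{-1}e^{i|x|^2/4t}\widehat{\varphi_+}(x/2t)+o(1)$. Hence there is $c>0$ such that $\int_{ct\le\rho\le t/c}|u|^2dx\ge c$ for all large $t$. H\"older's inequality on this annulus gives
$$\int\rho^{b_l}|u|^{2l+2}dx\gtrsim t^{b_l-2l}\ge t^{-1}.$$
The right side is not integrable, which is a contradiction. Theorem \ref{non} is proved.

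\end{document}
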